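\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Sets of Bol-Moufang identities]{The Varieties of Quasigroups Defined by
Sets of Bol-Moufang Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phillips and Vojt\v{e}chovsk\'y proved that a single identity of Bol-Moufang
type defines one of $26$ varieties of quasigroups. We allow any number of such
identities. Exactly $99$ varieties arise, counting the variety of all
quasigroups, and each can be defined by at most three identities. We find all
inclusions between these varieties, decide which of them consist of loops or of
one-sided loops, and separate them by finite examples. The corresponding problem
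for loops is solved too; there the number of varieties is $43$. The new proofs
require no computer.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper answers the following question: if a quasigroup satisfies
several identities of Bol-Moufang type, which other identities of this type must
it satisfy?

For one identity the answer is known. The study of the loop case goes back to
Fenyves \cite{Fe1}, \cite{Fe2}, and was finished by Phillips and
Vojt\v{e}chovsk\'y \cite{PV1}, who found $14$ varieties. Building on work of
Kunen \cite{Ku1}, \cite{Ku2}, they then showed in \cite{PV2} that there are $26$
varieties in the quasigroup case. Later classifications change the shape of the
identity \cite{Co} or the operation in which it is written \cite{Ak}.

The inclusions between the $26$ varieties do not determine their intersections.
For instance, we will see that
$\mathrm{LBQ}\cap\mathrm{RNQ}\cap\mathrm{RC2}\subseteq\mathrm{LC2}$, although no
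two of the three varieties on the left suffice. Some individual intersections
have been studied. It is classical that flexible Bol loops are Moufang
\cite{Ro}, and that extra loops are the Moufang loops with nuclear squares
\cite{Fe2}, \cite{CR}. Kinyon and Phillips \cite{KP} have recently investigated
the pairwise intersections of the three nuclear square varieties. The closest
complete classification is that of Le Floch \cite{LF}, who found by computer all
conjunctions of Schr\"oder's $990$ quadratic quasigroup laws, and who names the
Bol-Moufang laws as a direction for further work. We know of no earlier
classification of the conjunctions of Bol-Moufang identities, either for
quasigroups or for loops.

Call the set of Bol-Moufang varieties that contain a quasigroup its
\emph{profile}. The problem amounts to listing all profiles, and we do this in
two steps:
\begin{enumerate}
\item[(i)] We prove implications that leave only $99$ candidates (Sections
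\ref{Sc:Loops}--\ref{Sc:Imps}).
\item[(ii)] We realize each candidate by a direct product of small quasigroups
(Section \ref{Sc:DE}).
\end{enumerate}
The outcome is Theorem \ref{Th:Main}. What we take over from \cite{PV2} and
\cite{PV1} is stated in Theorems \ref{Th:PV2} and \ref{Th:PV1}, and in Examples
\ref{Ex:Moufang} and \ref{Ex:Last}.

\section{Quasigroups of Bol-Moufang type}

\noindent A \emph{quasigroup} is a nonempty set $Q$ with a multiplication for
which all translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are bijections.
Maps are composed from right to left. When we speak of varieties, the two
divisions are included among the operations. A quasigroup is a \emph{right loop}
if it has an element $e$ with $xe=x$ for all $x$. \emph{Left loops} are defined
dually. A quasigroup that is both is a \emph{loop}, and a one-sided loop that is
not a loop is called \emph{proper}. An element $n$ of a loop is \emph{left},
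\emph{middle} or \emph{right nuclear} if, respectively, $(nx)y=n(xy)$,
$(xn)y=x(ny)$ or $(xy)n=x(yn)$ for all $x$, $y$.

An identity \emph{of Bol-Moufang type} equates two different bracketings of one
of the words $xxyz$, $xyxz$, $xyyz$, $xyzx$, $xyzy$, $xyzz$. There are $60$ such
identities. The \emph{dual} of an identity is its mirror image. It holds in $Q$
if and only if the original identity holds in the opposite quasigroup $Q'$.

\section{Canonical definitions and profiles}

\noindent Table \ref{Tb:Def} lists the $26$ varieties of \cite{PV2}. We use the
same symbol for a variety and for its defining identity.

\begin{table}[ht]
\caption{The varieties defined by one identity. In the upper part each line is a
dual pair. The last six varieties are self-dual.}\label{Tb:Def}
\begin{small}
\begin{tabular}{ll|ll}
LG1&$x(y(zz))=(x(yz))z$&RG1&$x((xy)z)=((xx)y)z$\\
LG2&$(xy)(zz)=(x(yz))z$&RG2&$x((xy)z)=(xx)(yz)$\\
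LG3&$x(y(zy))=(x(yz))y$&RG3&$x((yx)z)=((xy)x)z$\\
LBQ&$x(y(xz))=(x(yx))z$&RBQ&$x((yz)y)=((xy)z)y$\\
LC1&$(xx)(yz)=(x(xy))z$&RC1&$x((yz)z)=(xy)(zz)$\\
LC2&$x(x(yz))=(x(xy))z$&RC2&$x((yz)z)=((xy)z)z$\\
LC3&$x(x(yz))=((xx)y)z$&RC3&$x(y(zz))=((xy)z)z$\\
LC4&$x(y(yz))=(x(yy))z$&RC4&$x((yy)z)=((xy)y)z$\\
LAQ&$x(xy)=(xx)y$&RAQ&$x(yy)=(xy)y$\\
LNQ&$(xx)(yz)=((xx)y)z$&RNQ&$x(y(zz))=(xy)(zz)$\\
\hline
GR&$x(yz)=(xy)z$&CQ&$x(y(yz))=((xy)y)z$\\
EQ&$x(y(zx))=((xy)z)x$&FQ&$x(yx)=(xy)x$\\
MQ&$(xy)(zx)=(x(yz))x$&MNQ&$x((yy)z)=(x(yy))z$
\end{tabular}
\end{small}
\end{table}

\begin{theorem}[\cite{PV2}, partly due to \cite{Ku1}, \cite{Ku2}]\label{Th:PV2}
\ \begin{enumerate}
\item[(i)] The varieties of quasigroups defined by one identity of Bol-Moufang
type are those of Table \ref{Tb:Def}.
\item[(ii)] The varieties \emph{GR, EQ, MQ, MNQ, LC1, RC1} consist of loops.
\item[(iii)] The eight varieties \emph{LG1, LG2, LG3, LBQ, LC4, RC3, RNQ, RAQ}
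consist of right loops, and their duals consist of left loops.
\item[(iv)] \emph{LG1} implies \emph{LG3, LBQ} and \emph{LC4}, and \emph{LC4}
implies \emph{LC2}.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) account for all varieties of Table \ref{Tb:Def} except LC2,
RC2, CQ and FQ.

The \emph{profile} $\Pi(Q)$ is the set of those varieties of Table \ref{Tb:Def}
that contain $Q$. Obviously
\begin{equation}\label{Eq:Prod}
\Pi(Q\times \widetilde Q)=\Pi(Q)\cap\Pi(\widetilde Q).
\end{equation}

\begin{lemma}\label{Lm:Profiles}
Sending a profile to the intersection of its members gives an
inclusion-reversing bijection from the set of profiles onto the set of varieties
of quasigroups defined by sets of Bol-Moufang identities. The same holds with
loops in place of quasigroups.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be such a variety, and let $\Sigma$ consist of the varieties of
Table \ref{Tb:Def} that contain it. Then $\mathcal V=\bigcap\Sigma$. For each
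$\mathcal X\notin\Sigma$ choose a member of $\mathcal V\setminus\mathcal X$. By
\eqref{Eq:Prod}, the product of the chosen quasigroups has profile $\Sigma$.
Moreover, since $Q\in\bigcap\Pi(Q)$, we have
$\bigcap\Pi(Q)\subseteq\bigcap\Pi(\widetilde Q)$ if and only if
$\Pi(Q)\supseteq\Pi(\widetilde Q)$.
\end{proof}

\section{Loops of Bol-Moufang type}\label{Sc:Loops}

\noindent For loops we follow \cite{PV1} and write LA, RA, FL, LB, RB, LN, MN,
RN in place of LAQ, RAQ, FQ, LBQ, RBQ, LNQ, MNQ, RNQ. These eight properties and
GR will be called \emph{basic}.

\begin{theorem}[see \cite{PV1}]\label{Th:PV1}
The following statements and their duals hold for loops. Each of \emph{LG1, LG2,
LG3} is equivalent to \emph{GR}. The identities \emph{LC1, \dots, LC4} are
equivalent, follow from \emph{CQ}, and imply \emph{LA, LN, MN}. The identity
\emph{MQ} is equivalent to $x(y(xz))=((xy)x)z$ and implies \emph{LB} and
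\emph{FL}. Further, \emph{LB} implies \emph{LA}. Finally, \emph{EQ} holds if and
only if \emph{MQ, LN, MN, RN} all hold.
\end{theorem}

Parts (i) and (ii) of the next lemma are well known.

\begin{lemma}\label{Lm:Loops}
The following statements and their duals hold for loops.
\begin{enumerate}
\item[(i)] Under \emph{LA}, the identities \emph{LN, MN, LC1} are equivalent.
\item[(ii)] Under \emph{LB}, the identities \emph{RA, FL, MQ} are equivalent.
\item[(iii)] Under \emph{FL} and \emph{MN}, the identities \emph{LN, RN} are
equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Left alternativity turns LN into LC1, and MN into LC4.

(ii) Put $z=x$ in LB and apply RA to get $x((yx)x)=(x(yx))x$. This is FL, because
$yx$ is arbitrary. In turn, FL changes LB into $x(y(xz))=((xy)x)z$. Conversely,
MQ implies RB and hence RA.

(iii) By duality it is enough to show that an element $n$ of a flexible loop
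that is left and middle nuclear is also right nuclear. We have
\begin{align*}
(nx)(y(nx))&=n\bigl(x((yn)x)\bigr)=n\bigl((x(yn))x\bigr),\\
((nx)y)(nx)&=n\bigl((xy)(nx)\bigr)=n\bigl(((xy)n)x\bigr).
\end{align*}
The left-hand sides agree by flexibility. Cancellation gives $x(yn)=(xy)n$.
\end{proof}

Note also that LC4 and RA together give CQ. Consequently the profile of a loop
is determined by its basic part, through the following equivalences and their
duals:
\begin{equation}\label{Eq:Dict}
\begin{gathered}
\mathrm{LG}i\Leftrightarrow\mathrm{GR},\qquad
\mathrm{LC}i\Leftrightarrow\mathrm{LA}\wedge\mathrm{LN},\qquad
\mathrm{CQ}\Leftrightarrow\mathrm{LA}\wedge\mathrm{RA}\wedge\mathrm{LN},\\
\mathrm{MQ}\Leftrightarrow\mathrm{LB}\wedge\mathrm{RB},\qquad
\mathrm{EQ}\Leftrightarrow\mathrm{LB}\wedge\mathrm{RB}\wedge\mathrm{LN}.
\end{gathered}
\end{equation}

\begin{table}[ht]
\caption{The $43$ profiles of loops. A starred row also stands for its dual. The
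last two columns are explained in Sections \ref{Sc:DE} and
\ref{Sc:Main}.}\label{Tb:Loops}
\begin{small}
\begin{tabular}{clll}
&basic properties&defined by&realized by\\ \hline
&all nine&GR&$\Z_2$\\
&LA RA FL LB RB LN MN RN&EQ&$Q_1$\\
&LA RA FL LB RB&MQ&$Q_2$\\
&LA RA FL LN MN RN&CQ, FQ, MNQ&$Q_3$\\
&LA RA FL&LAQ, RAQ, FQ&$Q_2\times Q_3$\\
&LA RA LN MN RN&CQ, MNQ&$Q_7$\\
&LA RA&LAQ, RAQ&$Q_2\times Q_7$\\ \hline
$*$&LA LB LN MN RN&LBQ, LC1, RNQ&$Q_8$\\
$*$&LA LB LN MN&LBQ, LC1&$Q_5$\\
$*$&LA LB RN&LBQ, LAQ, RNQ&$Q_9$\\
$*$&LA LB&LBQ, LAQ&$Q_2\times Q_8$\\
$*$&LA FL LN MN RN&LC1, FQ&$Q_4$\\
$*$&LA FL RN&LAQ, FQ, RNQ&$Q_{11}$\\
$*$&LA FL&LAQ, FQ&$Q_2\times Q_4$\\
$*$&LA LN MN RN&LC1, RNQ&$Q_4\times Q_8$\\
$*$&LA LN MN&LC1&$Q_4\times Q_5$\\
$*$&LA RN&LAQ, RNQ&$Q_4\times Q_9$\\
$*$&LA&---&$Q_5\times Q_{11}$\\ \hline
&FL LN MN RN&FQ, LNQ, MNQ&$Q_4\times Q_4'$\\
&FL LN RN&FQ, LNQ, RNQ&$Q_{10}$\\
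&FL MN&FQ, MNQ&$Q_6$\\
$*$&FL RN&FQ, RNQ&$Q_{10}\times Q_{11}$\\
&FL&---&$Q_6\times Q_{10}$\\
&LN MN RN&LNQ, MNQ, RNQ&$Q_8\times Q_8'$\\
&LN RN&LNQ, RNQ&$Q_8\times Q_{10}$\\
$*$&LN MN&LNQ, MNQ&$Q_5\times Q_8'$\\
&MN&MNQ&$Q_6\times Q_8$\\
$*$&RN&---&$Q_9\times Q_{10}$\\
&none&---&$Q_6\times Q_9$
\end{tabular}
\end{small}
\end{table}

\begin{proposition}\label{Pr:Loops}
The set of basic properties of any loop is one of the $43$ sets of Table
\ref{Tb:Loops}.
\end{proposition}
\begin{proof}
We apply Lemma \ref{Lm:Loops}. Suppose that LA and RA hold. Then LN, MN, RN are
equivalent, while LB, RB are equivalent and imply FL. This leaves $2\cdot3$ sets
without GR, and one set with GR.

Suppose that LA holds and RA fails. Then RB and GR fail, and LN is equivalent to
MN. If LB holds then FL fails, which leaves $4$ sets. If LB fails, there are $8$
ways to decide FL, MN and RN, and one of them is excluded by Lemma
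\ref{Lm:Loops}(iii). We get $11$ sets, and $11$ more by duality.

If LA and RA both fail, we have a subset of $\{$FL, LN, MN, RN$\}$. Lemma
\ref{Lm:Loops}(iii) excludes two of the $16$ subsets. The total is
$7+22+14=43$.
\end{proof}

\section{Inverse properties}\label{Sc:IP}

\noindent We turn to LC2, RC2, CQ and FQ. A quasigroup has the \emph{left inverse
property} if for every $x$ there is an element $\lambda x$ with
$L_{\lambda x}=L_x^{-1}$. It has the \emph{right inverse property} if for every
$x$ there is $\rho x$ with $R_{\rho x}=R_x^{-1}$. An \emph{IP-quasigroup} has
both properties. Then $\lambda^2=\rho^2=\id$, and we have the classical formulas
(cf.\ \cite{Be})
\begin{equation}\label{Eq:IP}
\rho(xy)=\lambda y\cdot\lambda x,\qquad \lambda(xy)=\rho y\cdot\rho x.
\end{equation}
Indeed, $z=xy$ gives in turn $y=\lambda x\cdot z$, $y\cdot\rho z=\lambda x$ and
$\rho z=\lambda y\cdot\lambda x$. The second formula is dual.

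\begin{lemma}\label{Lm:IP}
Each of \emph{LC2, CQ} implies the left inverse property. Each of \emph{RC2, CQ}
implies the right inverse property.
\end{lemma}
\begin{proof}
LC2 says that $L_x^2L_y=L_{x(xy)}$. Choosing $y$ with $x(xy)=x$ gives
$L_y=L_x^{-1}$. CQ says that $L_xL_y^2=L_{(xy)y}$. Choosing $x$ with $(xy)y=y$
gives $L_x=L_y^{-1}$. The rest is dual.
\end{proof}

\begin{lemma}\label{Lm:Two}
In an IP-quasigroup, any two of the conditions \emph{LC2}, \emph{CQ},
$\lambda=\rho$ imply the third. The same is true with \emph{RC2} in place of
\emph{LC2}.
\end{lemma}
\begin{proof}
Invert both sides of $L_y^2L_x=L_{L_y^2x}$ and put $u=\lambda L_y^2x$. We see
that LC2 is equivalent to $L_uL_y^2=L_{\lambda L_y^{-2}\lambda u}$, whereas CQ
reads $L_uL_y^2=L_{R_y^2u}$. So any two of LC2, CQ and
\begin{equation}\label{Eq:Dagger}
\lambda L_y^{-2}\lambda=R_y^2\quad\text{for all }y
\end{equation}
imply the third. It remains to show that \eqref{Eq:Dagger} means $\lambda=\rho$.

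Put $\mu=\lambda\rho$. By \eqref{Eq:IP}, $R_y=\rho L_y^{-1}\lambda$. Hence
\eqref{Eq:Dagger} is equivalent to $L_y^{-1}=\mu L_y^{-1}\mu$ for all $y$.
Replacing $y$ by $\lambda y$, we can write this as $yx=\mu(y\cdot\mu x)$. But
\eqref{Eq:IP} also gives $\mu(uv)=\mu^{-1}u\cdot\mu^{-1}v$, so
$\mu(y\cdot\mu x)=\mu^{-1}y\cdot x$. Thus \eqref{Eq:Dagger} holds if and only if
$\mu=\id$.
\end{proof}

\begin{lemma}\label{Lm:Flex}
In a flexible IP-quasigroup we have $\lambda=\rho$.
\end{lemma}
\begin{proof}
Fix $x$, and let $xf=x$. Then $x(fx)=(xf)x=xx$, so $fx=x$. Hence
$\lambda x\cdot x=\lambda x\cdot(xf)=f$ and $x\cdot\rho x=(fx)\cdot\rho x=f$. Now
$(x\cdot\lambda x)x=x(\lambda x\cdot x)=xf=fx$, and therefore
$x\cdot\lambda x=f=x\cdot\rho x$.
\end{proof}

\begin{proposition}\label{Pr:None}
Under \emph{CQ}, the identities \emph{LC2} and \emph{RC2} are equivalent. Under
\emph{FQ}, the identity \emph{CQ} is equivalent to the conjunction of \emph{LC2}
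and \emph{RC2}. Hence a profile contained in $\{$\emph{LC2, RC2, CQ, FQ}$\}$ is
one of the $10$ sets of Table \ref{Tb:None}.
\end{proposition}
\begin{proof}
The first two claims follow from Lemmas \ref{Lm:IP}--\ref{Lm:Flex}. They leave
three sets that contain CQ, and the seven proper subsets of $\{$LC2, RC2,
FQ$\}$.
\end{proof}

\begin{table}[ht]
\caption{The $10$ profiles that force no neutral element. Each profile is the
union of the first two entries of its row. A starred row also stands for its
dual.}\label{Tb:None}
\begin{small}
\begin{tabular}{clll}
&defined by&further members&realized by\\ \hline
&CQ, FQ&LC2, RC2&$Z$\\
&CQ, LC2&RC2&$Z\times Q_7$\\
&CQ&&$C$\\
&LC2, RC2&&$Z\times P_1$\\
$*$&LC2, FQ&&$Z\times Q_4$\\
$*$&LC2&&$Z\times P_2$\\
&FQ&&$Z\times Q_6$\\
&no identity&&$Z\times P_5$
\end{tabular}
\end{small}
\end{table}

\section{One-sided neutral elements}\label{Sc:Right}

\noindent In this section and the next, $Q$ is a right loop with right neutral
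element $0$. Put $\varphi=L_0$ and $x+y=x\cdot\varphi^{-1}y$. Then $(Q,+)$ is a
loop with neutral element $0$, not necessarily commutative, and
\begin{equation}\label{Eq:Rep}
xy=x+\varphi y,\qquad \varphi0=0.
\end{equation}
Conversely, \eqref{Eq:Rep} defines a right loop for any loop $(Q,+)$ and any
permutation $\varphi$ fixing $0$. This right loop is proper exactly when
$\varphi\ne\id$.

Denote the translations of $(Q,+)$ by $L_x^+$, $R_x^+$, so that
$L_x=L_x^+\varphi$ and $R_x=R^+_{\varphi x}$. Let $K$ be the set of right nuclear
elements $n$ of $(Q,+)$ such that $\varphi(y+n)=\varphi y+n$ for all $y$. Then
$\varphi$ fixes $K$ pointwise. If $\varphi$ is an automorphism of $(Q,+)$, then
$K$ consists of all right nuclear elements fixed by $\varphi$.

Part (iv) below is due to Sharma \cite{Sh}. Groups with an involutory
automorphism, as in (i), also appear in the work of Shah, Shpectorov and Ali
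\cite{SSA} on Bol quasigroups.

\begin{lemma}\label{Lm:Structure}
A right loop $Q$ satisfies:
\begin{enumerate}
\item[(i)] \emph{LG1} if and only if $(Q,+)$ is a group and $\varphi$ is an
automorphism of it with $\varphi^2=\id$;
\item[(ii)] \emph{LG2} if and only if $(Q,+)$ is a group and $\varphi$ is an
automorphism of it with $z+\varphi z=\varphi z+z$ for all $z$;
\item[(iii)] \emph{LG3} if and only if $(Q,+)$ is a group and
$\varphi(y(zy))=\varphi(yz)+\varphi y$ for all $y$, $z$;
\item[(iv)] \emph{LBQ} if and only if $(Q,+)$ satisfies \emph{LB} and $\varphi$
is an automorphism of it with $\varphi^2=\id$;
\item[(v)] \emph{LC2} if and only if it satisfies \emph{LC4}, if and only if for
every $x$ we have $L_x^2=L^+_{xx}$ and $xx$ is left nuclear in $(Q,+)$; in this
case $\varphi^2=\id$;
\item[(vi)] \emph{RNQ} if and only if $xx\in K$ for all $x$;
\item[(vii)] \emph{RC2} if and only if $(Q,+)$ satisfies \emph{RA} and
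$x+x\in K$ for all $x$;
\item[(viii)] \emph{RAQ} if and only if $(Q,+)$ satisfies \emph{RA} and
$\varphi(zz)=\varphi z+\varphi z$ for all $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) LG1 reads $x+\varphi(y(zz))=(x+\varphi(yz))+\varphi z$. The case $x=0$ is
\begin{equation}\label{Eq:LG1}
\varphi(y(zz))=\varphi(yz)+\varphi z.
\end{equation}
As the pair $(\varphi(yz),\varphi z)$ is arbitrary, LG1 is equivalent to
\eqref{Eq:LG1} together with associativity of $+$. In a group, put $w=yz$ and
$c_z=-\varphi z+\varphi(zz)$. Then \eqref{Eq:LG1} becomes
$\varphi(w+c_z)=\varphi w+\varphi z$. Taking $w=0$, we see that this holds if and
only if $c_z=z$ for all $z$ and $\varphi$ is an automorphism. For an
automorphism, $c_z=\varphi^2z$.

(ii) With $\gamma=(R^+_{\varphi z})^{-1}R^+_{\varphi(zz)}$, LG2 reads
$\gamma(x+\varphi y)=x+\varphi(yz)$. The case $y=0$ gives
$\gamma x=x+\varphi^2z$. Hence
\[
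(x+\varphi y)+\varphi^2z=x+\varphi(y+\varphi z).
\]
With $x=0$ this shows that $\varphi$ is an automorphism, and then it shows that
$+$ is associative. For an automorphism of a group, LG2 reduces to
$\varphi z+\varphi^2z=\varphi^2z+\varphi z$.

(iii) LG3 reads $x+\varphi(y(zy))=(x+\varphi(yz))+\varphi y$. Argue as at the
beginning of (i).

(iv) In a right loop, $L_w0=w$. So LBQ says just that every $L_xL_yL_x$ is a left
translation, necessarily $L_{x(yx)}$. If LBQ holds then
$\varphi L_y\varphi=L_{\varphi y}$. The case $y=0$ gives $\varphi^2=\id$, and
then $\varphi L_y^+=L^+_{\varphi y}\varphi$, so $\varphi$ is an automorphism. For
any automorphism $\varphi$ with $\varphi^2=\id$ we have
$L_xL_yL_x=L_x^+L^+_{\varphi y}L_x^+\varphi$, and the claim follows.

(v) Let $S$ be the set of left translations of $Q$. Evaluating at $0$, we see
that LC2 says $L_x^2S=S$ for all $x$, and that LC4 says $SL_x^2=S$ for all $x$.
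Either condition gives $L_x^{-1}\in S$, so $S^{-1}=S$. Taking inverses then
transforms one condition into the other. Next, LC2 means that every
$L_x^2L_y^+$ is a left translation of $(Q,+)$. For $y=0$ this says that
$L_x^2=L^+_{xx}$, and for general $y$ it then says that $xx$ is left nuclear.
With $x=0$ we get $\varphi^2=\id$.

(vi), (vii) A permutation $\gamma$ commutes with all $L_x$ if and only if it
commutes with $\varphi=L_0$ and with all $L_x^+$. This happens if and only if
$\gamma=R_n^+$, where $n=\gamma0\in K$. Now RNQ says that every
$R_{zz}=R^+_{\varphi(zz)}$ commutes with all $L_x$, and RC2 says the same of
every $R_z^2=(R^+_{\varphi z})^2$. Finally, $\varphi(zz)\in K$ if and only if
$zz\in K$.

(viii) RAQ reads $x+\varphi(zz)=(x+\varphi z)+\varphi z$. Put $x=0$.
\end{proof}

\section{Implications}\label{Sc:Imps}

\begin{lemma}\label{Lm:RC}
Any two of \emph{RAQ, RC2, RC3, RNQ}, other than the pair \emph{RC2, RNQ}, imply
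\emph{RC1}, and hence force a loop.
\end{lemma}
\begin{proof}
Let $t_1=x(y(zz))$, $t_2=x((yz)z)$, $t_3=(xy)(zz)$ and $t_5=((xy)z)z$. Then RAQ
is equivalent to $t_1=t_2$, and also to $t_3=t_5$. The identities RC2, RC3, RNQ
say $t_2=t_5$, $t_1=t_5$, $t_1=t_3$, respectively. Thus each of the five pairs
makes all four terms equal, and RC1 is $t_2=t_3$.
\end{proof}

\begin{lemma}\label{Lm:FC}
A right loop satisfying \emph{FQ} or \emph{CQ} is a loop. Dually, the same is
true of left loops.
\end{lemma}
\begin{proof}
FQ with $y=0$ gives $x(0x)=xx$, so $\varphi=\id$. CQ with $z=0$ gives RAQ, which
turns CQ into LC4. Then LC2 holds, and so does RC2, by Proposition
\ref{Pr:None}. Apply Lemma \ref{Lm:RC}.
\end{proof}

By Theorem \ref{Th:PV2} and Lemma \ref{Lm:FC}, the profile of a proper right loop
is contained in
\[
\{\mathrm{LG1},\,\mathrm{LG2},\,\mathrm{LG3},\,\mathrm{LBQ},\,\mathrm{LC2},\,
\mathrm{LC4},\,\mathrm{RC2},\,\mathrm{RC3},\,\mathrm{RNQ},\,\mathrm{RAQ}\}.
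\]

\begin{lemma}\label{Lm:RAQ}
A proper right loop satisfying \emph{RAQ} has profile $\{\mathrm{RAQ}\}$.
\end{lemma}
\begin{proof}
We have $\varphi(z+\varphi z)=\varphi z+\varphi z$. If $\varphi$ were an
automorphism, this would give $\varphi=\id$. So LG1, LG2 and LBQ fail. If LG3
holds, Lemma \ref{Lm:Structure}(iii) with $z=0$ gives
\begin{equation}\label{Eq:LG3}
\varphi(y+\varphi^2y)=\varphi y+\varphi y.
\end{equation}
Hence $\varphi^2y=\varphi y$, and again $\varphi=\id$. The identities LC2 and LC4
are equivalent here, and LC4 together with RAQ yields CQ, so both fail by Lemma
\ref{Lm:FC}. Lemma \ref{Lm:RC} excludes RC2, RC3 and RNQ.
\end{proof}

\begin{lemma}\label{Lm:RC3}
The profile of a proper right loop satisfying \emph{RC3} is contained in
$\{\mathrm{RC3},\mathrm{LG2}\}$.
\end{lemma}
\begin{proof}
Lemma \ref{Lm:RC} excludes RAQ, RC2 and RNQ. With $x=0$, RC3 gives
\begin{equation}\label{Eq:RC3}
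\varphi(y(zz))=(\varphi y+\varphi z)+\varphi z.
\end{equation}
For $y=0$ this is $\varphi^2(z+\varphi z)=\varphi z+\varphi z$. So
$\varphi^2=\id$ would force $\varphi=\id$, and therefore LG1, LBQ, LC2 and LC4
fail. Suppose that LG3 holds. Then $(Q,+)$ is a group, and
$\varphi(y(yy))=\varphi(yy)+\varphi y$. Comparing with \eqref{Eq:RC3} for $z=y$,
we get $\varphi(yy)=\varphi y+\varphi y$. Thus RAQ holds, a contradiction.
\end{proof}

\begin{lemma}\label{Lm:LG}
The following statements hold for right loops.
\begin{enumerate}
\item[(i)] Either of \emph{LG2, LG3} together with either of \emph{LBQ, LC2}
implies \emph{LG1}.
\item[(ii)] \emph{LG2} and \emph{LG3} together imply \emph{LG1}.
\item[(iii)] Any two of \emph{LG1, LG2, RNQ} imply the third.
\end{enumerate}
\end{lemma}
\begin{proof}
In all cases $(Q,+)$ is a group.

(i) For LBQ, compare parts (i) and (iv) of Lemma \ref{Lm:Structure}. If LC2
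holds, then $\varphi^2=\id$ and $x+\varphi(x+\varphi z)=x+\varphi x+z$. So
$\varphi(x+\varphi z)=\varphi x+\varphi^2z$, and $\varphi$ is an automorphism.

(ii) Here $\varphi$ is an automorphism, so \eqref{Eq:LG3} gives
$\varphi^3=\varphi$.

(iii) Again $\varphi$ is an automorphism. The three conditions then say,
respectively, that
\[
\varphi z+\varphi^2z=\varphi z+z,\qquad
\varphi z+z=z+\varphi z,\qquad
\varphi z+\varphi^2z=z+\varphi z.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lm:Three}
The identities \emph{LBQ, RNQ, RC2} together imply \emph{LC2} and \emph{LC4}.
\end{lemma}
\begin{proof}
The loop $(Q,+)$ satisfies LB and RA, so it is Moufang. In particular, it has the
inverse property and its three nuclei coincide \cite[Chapter VII]{Br}. The
element $n=xx=x+\varphi x$ lies in $K$, so it is nuclear, and $\varphi x=-x+n$.
Since $\varphi$ is an automorphism with $\varphi^2=\id$,
\[
L_x^2z=x+(\varphi x+z)=x+(-x+(n+z))=n+z.
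\]
Now use Lemma \ref{Lm:Structure}(v).
\end{proof}

\begin{table}[ht]
\caption{The $26$ profiles that force a right, but not a left, neutral element.
Each profile is the union of the first two entries of its row.}\label{Tb:Right}
\begin{small}
\begin{tabular}{lll}
defined by&further members&realized by\\ \hline
RAQ&&$P_8$\\
RC3, LG2&&$P_5$\\
RC3&&$Q_1\times P_5$\\ \hline
LG1, LG2, RC2&LG3, LBQ, LC2, LC4, RNQ&$P_1$\\
LG1, LG2&LG3, LBQ, LC2, LC4, RNQ&$P_2$\\
LG1, RC2&LG3, LBQ, LC2, LC4&$P_3$\\
LG1&LG3, LBQ, LC2, LC4&$P_2\times P_3$\\ \hline
LG2, RC2&&$P_4$\\
LG2&&$P_4\times P_5$\\ \hline
LG3, RNQ, RC2&&$P_6$\\
LG3, RNQ&&$P_6\times P_2$\\
LG3, RC2&&$P_6\times P_3$\\
LG3&&$P_6\times P_2\times P_3$\\ \hline
LBQ, RNQ, RC2&LC2, LC4&$Q_1\times P_1$\\
LBQ, LC4, RNQ&LC2&$Q_1\times P_2$\\
LBQ, LC4, RC2&LC2&$Q_1\times P_3$\\
LBQ, LC4&LC2&$Q_1\times P_2\times P_3$\\
LC4, RNQ, RC2&LC2&$Q_3\times P_1$\\
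LC4, RNQ&LC2&$Q_3\times P_2$\\
LC4, RC2&LC2&$Q_3\times P_3$\\
LC4&LC2&$Q_3\times P_2\times P_3$\\
LBQ, RNQ&&$Q_9\times P_1$\\
LBQ, RC2&&$P_7$\\
LBQ&&$Q_9\times P_7$\\
RNQ, RC2&&$Q_1\times P_6$\\
RNQ&&$Q_9\times P_6$
\end{tabular}
\end{small}
\end{table}

\begin{proposition}\label{Pr:Right}
Let $Q$ be a proper right loop that lies in at least one of the eight varieties
named in Theorem \ref{Th:PV2}(iii). Then $\Pi(Q)$ is one of the $26$ sets of
Table \ref{Tb:Right}.
\end{proposition}
\begin{proof}
If RAQ or RC3 holds, Lemmas \ref{Lm:RAQ} and \ref{Lm:RC3} leave $3$ sets. Assume
that both fail.

If LG1 holds, then so do LG3, LBQ, LC2 and LC4, and LG2 is equivalent to RNQ.
Deciding LG2 and RC2 gives $4$ sets.

Assume that LG1 fails too, and apply Lemma \ref{Lm:LG}. If LG2 holds, only RC2
can hold with it, which gives $2$ sets. If LG3 holds, only RNQ and RC2 can hold
with it, which gives $4$ sets.

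In the remaining case we must decide LBQ, LC4, RNQ and RC2, since LC2 is
equivalent to LC4. Two of the $16$ choices contain none of the eight varieties,
and one is excluded by Lemma \ref{Lm:Three}. The total is $3+4+2+4+13=26$.
\end{proof}

\section{Distinguishing examples}\label{Sc:DE}

\noindent We now construct the quasigroups named in the last columns of the
tables. For each of them we check only enough properties to single out one of the
rows allowed by Propositions \ref{Pr:Loops}, \ref{Pr:None} and \ref{Pr:Right}.

\subsection{Loops}
Let $V=\{e,p,q,r\}$ be the Klein group, with neutral element $e$. Put $t_p=-1$
and $t_e=t_q=t_r=1$. The map $t:V\to\{\pm1\}$ is not a homomorphism.

\begin{example}\label{Ex:Moufang}
Let $Q_1$ be the octonion loop of order $16$. It is a nonassociative Moufang loop
whose nucleus $\{\pm1\}$ contains all squares. Let $Q_2$ be Chein's loop
$M(S_3,2)$ of order $12$. It is Moufang and fails LN \cite[Section 6]{PV1}.
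\end{example}

\begin{example}
For an abelian group $A$ of odd order, let $D(A)$ be the loop on $A\cup\{e\}$
with neutral element $e$, in which $xx=e$ and $xy=2x-y$ for distinct $x$,
$y\in A$. (This is the usual way of turning an idempotent quasigroup into a
loop.) We have $x(xy)=y$ throughout, so LA holds, and LN, MN, RN hold trivially.
For distinct $x$, $y\in A$,
\[
x(yx)=3x-2y=(xy)x,\qquad (yx)x=4y-3x.
\]
So $D(A)$ is flexible, and it satisfies RA if and only if $3A=0$.

Put $Q_3=D(\Z_3^2)$ and $Q_4=D(\Z_5)$. Then $Q_4$ fails RA. The loop $Q_3$ fails
LB: for $x=0$ and linearly independent $y$, $z$ we get $x(y(xz))=y-z$, but
$(x(yx))z=-y-z$.
\end{example}

\begin{example}
Let $Q_5=\Z_3\times V$ with $(a,x)(b,y)=(a+t_xb,\,xy)$. Its left translations are
the maps $(b,y)\mapsto(c+t_ub,\,uy)$ with $c\in\Z_3$, $u\in V$. Every $L_XL_YL_X$
has this form, so LB holds. All squares lie in $\Z_3\times\{e\}$, whose elements
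are left nuclear. The square $(1,e)=(2,e)(2,e)$ is not right nuclear, because $t$
is not a homomorphism. Thus LB and LN hold, and RN fails.
\end{example}

\begin{example}
Let $Q_6=\Z_3\times\Z_2$ with $(a,x)(b,y)=(\pm(a+b),\,x+y)$, where the minus sign
is used only when $x=y=1$. This loop is commutative, hence flexible. All squares
lie in $\Z_3\times\{0\}$, whose elements are middle nuclear. For the square
$n=(1,0)$ and $X=(0,1)$ we have $(nX)X=(-1,0)\ne n(XX)$. Thus FL and MN hold, and
LN fails.
\end{example}

The other five loops are abelian extensions of the standard kind. Let $A$ be an
abelian group, and let $F$ be a flexible loop with neutral element $e$ in which
$x(xy)=y$; in particular $xx=e$. For $x$, $y\in F$ choose
$\alpha_{x,y}\in\operatorname{Aut}A$ and $\theta_{x,y}\in A$, with
$\alpha_{x,e}=\id$ and $\theta_{x,e}=\theta_{e,x}=0$. Then
\[
(a,x)(b,y)=(\alpha_{x,y}a+b+\theta_{x,y},\,xy)
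\]
defines a loop on $A\times F$, all of whose squares lie in $A\times\{e\}$.

\begin{lemma}\label{Lm:Ext}
In this loop the following statements hold, where the conditions are understood
for all $x$, $y$, $z\in F$.
\begin{enumerate}
\item[(i)] Every $(c,e)$ is right nuclear, so \emph{RN} holds. The element
$(c,e)$ is middle nuclear if and only if $\alpha_{x,y}c=\alpha_{e,y}c$, and left
nuclear if and only if $\alpha_{x,y}\alpha_{e,x}c=\alpha_{e,xy}c$.
\item[(ii)] \emph{LA} holds if and only if
\[
\alpha_{x,xy}+\alpha_{x,y}=\alpha_{e,y}(\alpha_{x,x}+\id),\qquad
\theta_{x,y}+\theta_{x,xy}=\alpha_{e,y}\theta_{x,x}.
\]
\item[(iii)] \emph{FL} holds if and only if
\[
\alpha_{xy,x}=\alpha_{y,x},\quad \alpha_{x,yx}=\alpha_{y,x}\alpha_{x,y},\quad
\theta_{y,x}+\theta_{x,yx}=\alpha_{y,x}\theta_{x,y}+\theta_{xy,x}.
\]
\item[(iv)] For $F=V$, \emph{LB} holds if and only if
\begin{gather*}
\alpha_{y,xz}=\alpha_{y,z}\alpha_{y,x},\qquad
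\alpha_{x,xyz}+\alpha_{x,z}=\alpha_{y,z}(\alpha_{x,xy}+\id),\\
\theta_{x,z}+\theta_{y,xz}+\theta_{x,xyz}
=\alpha_{y,z}(\theta_{y,x}+\theta_{x,xy})+\theta_{y,z}.
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $(a,x)(c,e)=(a+c,x)$ and
$(c,e)(b,y)=(\alpha_{e,y}c+b,y)$. For the rest let $X=(a,x)$, $Y=(b,y)$ and
$W=(c,z)$. The first coordinates of the relevant products are
\begin{align*}
X(XY)&:\ (\alpha_{x,xy}+\alpha_{x,y})a+b+\theta_{x,y}+\theta_{x,xy},\\
(XX)Y&:\ \alpha_{e,y}(\alpha_{x,x}a+a+\theta_{x,x})+b,\\
X(YX)&:\ \alpha_{x,yx}a+a+\alpha_{y,x}b+\theta_{y,x}+\theta_{x,yx},\\
(XY)X&:\ \alpha_{xy,x}(\alpha_{x,y}a+b+\theta_{x,y})+a+\theta_{xy,x},
\end{align*}
and, when $F=V$,
\[
X(Y(XW)):\ (\alpha_{x,xyz}+\alpha_{x,z})a+\alpha_{y,xz}b+c
+\theta_{x,z}+\theta_{y,xz}+\theta_{x,xyz}.
\]
For $F=V$ the second coordinate of $X(YX)$ is $y$, so $(X(YX))W$ is obtained from
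the third line by applying $\alpha_{y,z}$ and adding $c+\theta_{y,z}$. Now
compare the coefficients of $a$ and $b$, and the constant terms.
\end{proof}

\begin{example}
For $Q_7$ take $A=\Z_3$, $F=V$ and $\alpha=\id$. Let $\theta$ be $1$ on $(p,q)$,
$(q,r)$, $(r,p)$, let it be $-1$ on the reversed pairs, and let it be $0$
elsewhere. Then LN, MN, RN and LA hold. The opposite loop arises from $-\theta$,
so RA holds too. FL fails, since
$\theta_{q,p}+\theta_{p,r}=-2\ne2=\theta_{p,q}+\theta_{r,p}$. (A nonflexible
C-loop of order $12$ is also displayed in \cite{PV1}.)
\end{example}

\begin{example}
For $Q_8$ take $A=\Z_2$, $F=V$ and $\alpha=\id$. Let $\theta$ be $1$ on $(r,p)$
and $(r,r)$, and $0$ elsewhere. Then LN, MN and RN hold. Each map
$y\mapsto\theta_{x,y}$ is a homomorphism, so LB holds. FL fails, since
$\theta_{q,p}+\theta_{p,r}=0\ne1=\theta_{p,q}+\theta_{r,p}$.
\end{example}

\begin{example}
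For $Q_9$ take $A=\Z_2^2$, $F=V$ and $\theta=0$. Let $\sigma_p$, $\sigma_q$ be
two distinct involutions in $\operatorname{Aut}A$. Put $\alpha_{x,y}=\sigma_x$ if
$x$, $y\in\{p,q\}$, and $\alpha_{x,y}=\id$ otherwise. Each map
$y\mapsto\alpha_{x,y}$ is a homomorphism, so Lemma \ref{Lm:Ext}(iv) reduces to
\[
(\alpha_{x,z}+\alpha_{y,z})(\alpha_{x,xy}+\id)=0.
\]
The second factor vanishes unless $x\in\{p,q\}$ and $y\in\{e,r\}$. In that case
$\alpha_{y,z}=\id$, and the product is either $0$ or $(\sigma_x+\id)^2=0$. Hence
LB holds.

Let $c$ be the nonzero vector fixed by $\sigma_p$. Then $c=\sigma_pa+a$ for some
$a$, so $(c,e)=(a,p)(a,p)$ is a square. It is not middle nuclear, because
$\alpha_{q,q}c=\sigma_qc\ne c=\alpha_{e,q}c$. Thus LB and RN hold, and MN fails.
\end{example}

\begin{example}
For $Q_{10}$ take $A=\Z_3$, $F=V$, $\theta=0$ and $\alpha_{x,y}=t_xt_{xy}$. We
have $\alpha_{xy,x}=t_{xy}t_y=\alpha_{y,x}$ and
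$\alpha_{x,yx}=t_xt_y=\alpha_{y,x}\alpha_{x,y}$, so FL holds. Also
$\alpha_{x,y}\alpha_{e,x}=t_{xy}=\alpha_{e,xy}$, so LN holds. The square $(1,e)$
is not middle nuclear, because $t$ is not a homomorphism. Thus FL, LN and RN
hold, and MN fails.
\end{example}

\begin{example}
For $Q_{11}$ let $A=\{0,1,\omega,\omega^2\}$ be the field of order $4$, and let
$F=D(\Z_5)\times\Z_2$. Write $\varepsilon:F\to\Z_2\subseteq A$ for the
projection, and identify its kernel with $D(\Z_5)$. Call a pair $(x,y)$
\emph{special} if $x$ and $y$ are distinct elements of $\Z_5\subseteq F$. Define
$g(\pm1)=\omega$ and $g(\pm2)=\omega^2$ on $\Z_5\setminus\{0\}$, so that
$g(-d)=g(d)$ and $g(2d)=g(d)^2$. Put
\[
\alpha_{x,y}=\begin{cases}g(y-x)&\text{if $(x,y)$ is special,}\\
1&\text{otherwise,}\end{cases}
\qquad\theta_{x,y}=\varepsilon(x)\varepsilon(y).
\]
For $x\in\Z_5$, both $L_x$ and $R_x$ preserve the sets $D(\Z_5)$ and $\{e,x\}$.
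Hence, for any $x$, $y\in F$, the pairs $(x,y)$, $(y,x)$, $(x,xy)$, $(xy,x)$,
$(x,yx)$ are either all special or all nonspecial. In the special case their
differences are $d$, $-d$, $-d$, $d$, $2d$, where $d=y-x$. So in both cases
\[
\alpha_{x,y}=\alpha_{y,x}=\alpha_{x,xy}=\alpha_{xy,x},\qquad
\alpha_{x,yx}=\alpha_{x,y}^2.
\]
Moreover, $\alpha_{x,x}=\alpha_{e,y}=1$ and the characteristic is $2$. This
verifies the conditions on $\alpha$ in Lemma \ref{Lm:Ext}(ii), (iii).

As for $\theta$, we have
$\theta_{x,y}+\theta_{x,xy}=\varepsilon(x)=\theta_{x,x}$ and
$\theta_{x,yx}=\theta_{xy,x}$. Since $\theta$ vanishes on special pairs, also
$\alpha_{y,x}\theta_{x,y}=\theta_{x,y}=\theta_{y,x}$. Hence LA and FL hold.

If $\varepsilon(x)=1$ then $(0,x)(0,x)=(1,e)$. This square is not middle nuclear,
because $\alpha\ne1$ on special pairs. Thus LA, FL and RN hold, and MN fails.
\end{example}

\subsection{Proper right loops}
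Each example is given as a loop together with a permutation $\varphi$, as in
\eqref{Eq:Rep}. Unless a computation is shown, the claims are immediate from
Lemma \ref{Lm:Structure}. Let $H=\{\pm1,\pm i,\pm j,\pm k\}$ be the quaternion
group, and let $\tau$ be its automorphism interchanging $i$ and $j$.

\begin{example}
Five right loops come from automorphisms of groups.
\begin{itemize}
\item $P_1$: the group $\Z_2^2$ with an automorphism of order $2$. It satisfies
LG1, LG2 and RC2.
\item $P_2$: the group $\Z_3$ with $\varphi x=-x$. It satisfies LG1 and LG2, but
not RC2.
\item $P_3$: the group $H$ with $\varphi=\tau$. It satisfies LG1, and also RC2,
as $\tau$ fixes $\pm1$. It fails LG2, as $i$ and $j$ do not commute.
\item $P_4$: the group $\Z_2^2$ with an automorphism of order $3$. It satisfies
LG2 and RC2, but not LG1.
\item $P_5$: the group $\Z_5$ with $\varphi x=3x$. It satisfies LG2, and also
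RC3, both sides of which equal $x+3y+z$.
\end{itemize}
\end{example}

\begin{example}
Let $P_6$ be given by $H$ and $\varphi x=x^{-1}$. Computed in $H$, both sides of
LG3 equal $xzy^{-2}$. Since $\pm1\in K$, both RNQ and RC2 hold. LG1 fails, as
$\varphi$ is not an automorphism.
\end{example}

\begin{example}
Write $Q_1=H\cup H\ell$ by the Cayley--Dickson process. As $\tau$ commutes with
conjugation, it extends to an automorphism $\varphi$ of $Q_1$ with
$\varphi(h\ell)=(\tau h)\ell$, and $\varphi^2=\id$. The resulting right loop
$P_7$ satisfies LBQ and RC2. It fails LC2, because the square of $i$ in $P_7$ is
$k$, which is not nuclear in $Q_1$.
\end{example}

\begin{example}
Let $P_8$ be given by $\Z_6$ and $\varphi=(1\;4)(2\;5)$. For $z=0,1,\dots,5$,
both $\varphi(z+\varphi z)$ and $2\varphi z$ take the values $0,2,4,0,2,4$. Hence
RAQ holds.
\end{example}

\subsection{Quasigroups without neutral elements}

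\begin{example}\label{Ex:Last}
Let $Z$ be $\Z_3$ with $xy=-x-y$. It is commutative and $L_x^2=R_x^2=\id$, so it
satisfies LC2, RC2, CQ and FQ. Being idempotent and nontrivial, it is neither a
left nor a right loop, so its profile contains nothing else.

Let $C$ be the quasigroup of order $8$ displayed last in \cite{PV2}, which
satisfies CQ but not LC2. By Theorem \ref{Th:PV1} it is not a loop, so by Lemma
\ref{Lm:FC} it is not a one-sided loop. Proposition \ref{Pr:None} gives
$\Pi(C)=\{\mathrm{CQ}\}$.
\end{example}

\subsection{Summary}
Each of $Q_1,\dots,Q_{11}$, $P_1,\dots,P_8$, $Z$, $C$ has the profile of the row
in which it stands alone. All other entries of the last columns are direct
products, whose profiles are read off from \eqref{Eq:Prod} and \eqref{Eq:Dict}.
For Table \ref{Tb:Right} it helps to note the following. The profile of $Q_1$
consists of everything except GR and the six varieties LG$i$, RG$i$. The profile
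of $Q_3$ omits in addition EQ, MQ, LBQ and RBQ. The profile of $Q_9$ is
$\{$LAQ, LBQ, RNQ$\}$. Passing to opposite quasigroups takes care of the dual
rows. We have proved:

\begin{proposition}\label{Pr:Real}
Every set in Tables \ref{Tb:Loops}, \ref{Tb:None} and \ref{Tb:Right}, and the
dual of every such set, is realized by a finite quasigroup. This quasigroup is a
loop in the case of Table \ref{Tb:Loops}, and a proper right loop in the case of
Table \ref{Tb:Right}.
\end{proposition}

\section{Main result}\label{Sc:Main}

\begin{theorem}\label{Th:Main}
Sets of identities of Bol-Moufang type define exactly $99$ varieties of
quasigroups, including the variety of all quasigroups. They are:
\begin{enumerate}
\item[(a)] $37$ varieties consisting of loops, given by the rows of Table
\ref{Tb:Loops} that have no dash, and their duals;
\item[(b)] $26$ varieties consisting of right loops, not all of which are loops,
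given by Table \ref{Tb:Right};
\item[(c)] the $26$ duals of the varieties in \emph{(b)};
\item[(d)] $10$ varieties containing a quasigroup that is neither a left loop nor
a right loop, given by Table \ref{Tb:None}.
\end{enumerate}
The tables, completed by \eqref{Eq:Dict} in case \emph{(a)}, show all
Bol-Moufang varieties containing each of these varieties. One of the $99$
varieties is contained in another if and only if its profile contains the profile
of the other.

Each of the $99$ varieties is defined by at most three identities of Bol-Moufang
type, and the bound three is best possible. Each has a finite member that
satisfies no Bol-Moufang identity beyond those valid in the whole variety.

Within the variety of loops, sets of identities of Bol-Moufang type define
exactly $43$ varieties, including the variety of all loops. They are given by
Table \ref{Tb:Loops}.
\end{theorem}
\begin{proof}
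By Lemma \ref{Lm:Profiles} we must count profiles. The statement about loops
follows from Propositions \ref{Pr:Loops} and \ref{Pr:Real}.

Let $Q$ be a quasigroup that is not a loop. If
$\Pi(Q)\subseteq\{$LC2, RC2, CQ, FQ$\}$, then $\Pi(Q)$ is in Table
\ref{Tb:None}. Otherwise Theorem \ref{Th:PV2} shows that Proposition
\ref{Pr:Right} or its dual applies, and $\Pi(Q)$ is in Table \ref{Tb:Right} or in
its dual. These $10+26+26$ sets are distinct, and all of them are profiles. The
varieties in (b) and (c) contain proper one-sided loops by Proposition
\ref{Pr:Real}, and those in (d) contain $Z$.

Now consider the $43$ profiles of loops. The six marked by a dash are
$\emptyset$, $\{$FQ$\}$, $\{$LAQ$\}$, $\{$RAQ$\}$, $\{$LNQ$\}$ and $\{$RNQ$\}$,
and they have been counted already. In each of the other $37$ cases, the
identities in the column ``defined by'' include one that forces a loop, or two
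that force a left and a right neutral element, or FQ together with one that
forces a one-sided neutral element. By Theorem \ref{Th:PV2} and Lemma
\ref{Lm:FC}, they define a variety consisting of loops. So these $37$ profiles
are new, and the total is $62+37=99$.

In every row without a dash, the identities in the column ``defined by'' imply
the rest of the profile. For Table \ref{Tb:Loops} this follows from Theorem
\ref{Th:PV1} and Lemma \ref{Lm:Loops}, for Table \ref{Tb:None} from Proposition
\ref{Pr:None}, and for Table \ref{Tb:Right} from Theorem \ref{Th:PV2}(iv) and
Lemmas \ref{Lm:LG}(iii) and \ref{Lm:Three}. Thus three identities always suffice.
The profile $\{$LNQ, MNQ, RNQ$\}$ needs three, since each of its proper subsets
is also a profile. The finite members are supplied by Proposition \ref{Pr:Real}.
\end{proof}

In particular, a set $\Sigma$ of Bol-Moufang identities implies a further such
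identity if and only if that identity belongs to the smallest of the $99$
profiles containing $\Sigma$. The answer does not change if only finite
quasigroups are considered.

\end{document}
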